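\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\de\partial
\renewcommand\S\Sigma
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary approach to the double curvature prescription problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed curvature, conformal metric, variational methods, spherical harmonics.}
\subjclass[2020]{35J20, 58J32.}

\begin{document}

\begin{abstract}
We give short proofs of the three existence theorems of Battaglia and L\'opez-Soriano for conformal metrics with prescribed Gaussian and geodesic curvatures on a compact surface with boundary. The main case is the half-sphere with rotationally symmetric curvatures. There the known proofs combine several sharp Trudinger--Moser inequalities with covering and cut-off arguments. We replace these by a single estimate, proved in a few lines from the expansion in spherical harmonics.
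\end{abstract}

\maketitle

\section{Introduction}

Let $(\S,g)$ be a compact connected surface with boundary, with Gaussian curvature $K_g$, geodesic curvature $h_g$ and outer unit normal $\nu$. Given smooth functions $K$ on $\S$ and $h$ on $\de\S$, the metric $e^ug$ has curvatures $K$ and $h$ exactly when
\begin{equation}\label{general}
\begin{cases}
-\Delta u+2K_g=2Ke^u&\text{in }\S,\\
\de_\nu u+2h_g=2he^{u/2}&\text{on }\de\S.
\end{cases}
\end{equation}

For the corresponding question on closed surfaces see \cite[Chapter 6]{aubin}. Early work on \eqref{general} deals with $h\equiv0$ \cite{cy}, with $K\equiv0$ \cite{cl,ll}, or with constant curvatures \cite{brendle}. For variable curvatures, Cruz-Bl\'azquez and Ruiz \cite{cr} solved the problem on the disk when $K,h$ are non-negative and symmetric. L\'opez-Soriano, Malchiodi and Ruiz \cite{lsmr} treated $K<0$ on the other surfaces. Battaglia and L\'opez-Soriano \cite{bls} then found a mean field formulation which works for every Euler characteristic and removes the sign condition on $h$ in the disk. Battaglia and Reyes-S\'anchez \cite{brs} extended it to singular surfaces. Results on the disk under different hypotheses can be found in \cite{ruiz,lsrsr,lllz}.

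Write $\chi=\chi(\S)$. By the Gauss--Bonnet theorem, solutions satisfy
\begin{equation}\label{gb}
\int_\S Ke^u+\int_{\de\S}he^{u/2}=2\pi\chi.
\end{equation}
As in \cite{bls}, we take a background metric with constant curvature and geodesic boundary, which exists in each conformal class \cite[Proposition 3.1]{lsmr}. The problem becomes
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\dfrac{4\pi\chi}{|\S|}=2Ke^u&\text{in }\S,\\
\de_\nu u=2he^{u/2}&\text{on }\de\S,
\end{cases}
\end{equation}
and its energy functional on $H^1(\S)$ is
$$\I(u)=\frac12\int_\S|\nabla u|^2+\frac{4\pi\chi}{|\S|}\int_\S u-2\int_\S Ke^u-4\int_{\de\S}he^{u/2}.$$

The purpose of this paper is to give simpler proofs of Theorems 1.1--1.3 of \cite{bls}, which we now state. When $\chi>0$, the surface is the half-sphere
\begin{equation}\label{half}
\S=\{x\in\mathbb S^2:\,x_3\ge0\}.
\end{equation}
For an integer $k\ge2$, let $\rho_k$ be the rotation by $2\pi/k$ about the $x_3$-axis. A function $f$ is called \emph{$k$-symmetric} if $f\circ\rho_k=f$.

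\begin{theorem}\label{pos}
Let $\S$ be the half-sphere \eqref{half}. If $K,h$ are $k$-symmetric for some $k\ge2$, and $K\ge0$, $K\not\equiv0$, then \eqref{P} has a solution.
\end{theorem}

For $K\le0$, the hypothesis in \cite{bls} is that $\mathfrak D:=h/\sqrt{|K|}<1$ on $\de\S$. We use the following form of it:
\begin{equation}\label{D}
h<\sqrt{|K|}\quad\text{on the closure of }\{y\in\de\S:\,h(y)>0\}.
\end{equation}
This is equivalent to $\mathfrak D<1$ when $K$ has no zeros on $\de\S$, and it holds for every $K$ when $h\le0$.

\begin{theorem}\label{zero}
Let $\chi=0$. Problem \eqref{P} has a solution in each of these cases:
\begin{enumerate}
\item $K$ is positive somewhere, $h\le0$ and $h\not\equiv0$;
\item $K\ge0$, $K\not\equiv0$ and $\int_{\de\S}h<0$;
\item $K\le0$, $K\not\equiv0$, $\int_{\de\S}h>0$ and \eqref{D} holds.
\end{enumerate}
\end{theorem}

Case (3) is stated in \cite{bls} for $h>0$. The weaker assumption $\int_{\de\S}h>0$ is the one of \cite{lsmr}.

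\begin{theorem}\label{neg}
Let $\chi<0$. If $K\le0$, $K\not\equiv0$ and \eqref{D} holds, then \eqref{P} has a solution.
\end{theorem}

The deepest of these results is Theorem \ref{pos}. Its proof in \cite{bls} uses two covering arguments and a dichotomy on the location of the mass of $e^u$, in order to apply three localized inequalities from \cite{cr,lsr}. These are derived by cut-off arguments from the sharp inequalities of Moser \cite{moser1}, Chang--Yang \cite{cy} and Li--Liu \cite{ll}. The approach of \cite{brs} is of the same kind. We use none of these inequalities, thanks to three observations.
\begin{itemize}
\item It is enough to minimize $\J(u)=\sup_{c\in\R}\I(u+c)$. This functional is automatically lower semicontinuous, and any convenient $c$ gives a lower bound for it.
\item If $c$ is chosen so that the area is $1$, the divergence theorem shows that the boundary term grows at most linearly in $\|\nabla u\|_{L^2}$. So no Trudinger--Moser inequality on $\de\S$ is needed.
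\item Rescaling the longitude and reflecting turns a $k$-symmetric function into an even function on $\mathbb S^2$. Even functions contain only spherical harmonics of even degree, and this gives the required constant directly.
\end{itemize}

Several ingredients have earlier sources. Maximizing along a one-parameter family is the usual Nehari device \cite{sw}, and here it recovers the functional of \cite{bls} (Remark \ref{same}). The gain for even functions was discovered by Moser \cite{moser2}, and Lemma \ref{even} is a weak form of his inequality. Our proof of that lemma cuts the expansion at a frequency depending on the level, as in the proof of the Sobolev embedding by Chemin and Xu \cite{cx} (see also \cite[Chapter 1]{bcd}). The low frequencies are bounded as in Brezis--Gallou\"et \cite{bg}. The use of the divergence theorem comes from \cite[Lemma 3.2]{lsmr}.

For $K\le0$ the gain is more modest. There we follow the direct minimization of \cite{lsmr}, with one vector field in place of a partition of unity, and we handle the zeros of $K$ much as in \cite[Section 2]{lsrsr}. The integrability of $\log|K|$, which is used in the proof of Theorem \ref{neg} in \cite{bls} and is assumed in \cite{brs}, is not needed.

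Section 2 sets up the minimization. Section 3 proves Theorem \ref{pos}, and Section 4 proves Theorems \ref{zero} and \ref{neg}.

\section{Variational formulation and setting}

We write $\|\cdot\|$ for the $L^2$ norm, $\overline u$ for the mean of $u$ on $\S$, and $t_\pm=\max\{\pm t,0\}$. The letter $C$ denotes constants independent of $u$. We set
$$\alpha(u)=\int_\S Ke^u,\qquad\beta(u)=\int_{\de\S}he^{u/2}.$$

Besides Poincar\'e's inequality, we use two standard facts, which involve no optimal constant.
\begin{itemize}
\item \emph{Compactness} (see \cite{trudinger}, \cite[Chapter 2]{aubin} and \cite{cherrier}). If $u_n\rightharpoonup u$ in $H^1(\S)$, then $e^{u_n}\to e^u$ in $L^p(\S)$ and in $L^p(\de\S)$ for all $p<\infty$. Hence $\alpha,\beta$ are $C^1$, weakly sequentially continuous and bounded on bounded sets, and $\I$ is $C^1$ and weakly sequentially lower semicontinuous.
\item \emph{Regularity} (see \cite{cherrier}). Critical points of $\I$ on $H^1(\S)$ are smooth solutions of \eqref{P}.
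\end{itemize}

For a smooth vector field $X$ and $u\in H^1(\S)$, the divergence theorem applied to $e^{u/2}X\in W^{1,1}$ reads
\begin{equation}\label{div}
\int_{\de\S}(X\cdot\nu)e^{u/2}=\int_\S\Big(\dive X+\frac12X\cdot\nabla u\Big)e^{u/2}.
\end{equation}
We fix a smooth vector field $Z$ with $|Z|\le1$ in $\S$ and $Z=\nu$ on $\de\S$.

In the rest of this section $\chi\ge0$. If $\chi=0$, let $H=H^1(\S)$. If $\chi>0$, we are in the setting of Theorem \ref{pos}, and $H=H_k$ is the closed subspace of $k$-symmetric functions in $H^1(\S)$. Define
$$\J(u)=\sup_{c\in\R}\I(u+c)\in(-\infty,+\infty].$$
With $t=e^{c/2}$ we have
$$\frac{d}{dc}\I(u+c)=2\big(2\pi\chi-\alpha(u)t^2-\beta(u)t\big).$$
Consider the open set
$$U=\begin{cases}\{u\in H:\,\alpha(u)>0\}&\text{if }\chi>0,\\ \{u\in H:\,\alpha(u)>0>\beta(u)\}&\text{if }\chi=0.\end{cases}$$
For $u\in U$, the quadratic above has exactly one positive root, which is simple, and its sign changes there from positive to negative. So the supremum is attained at a single point $c(u)$, which is a $C^1$ function of $u\in U$. In particular $\J$ is finite on $U$.

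\begin{proposition}\label{min}
Suppose that $U\ne\emptyset$ and
\begin{equation}\label{coercive}
\J(u)\ge\frac14\|\nabla u\|^2-C(1+\|\nabla u\|)\qquad\text{for all }u\in H.
\end{equation}
Then $\J$ has a finite minimum on $H$. If a minimizer $u$ lies in $U$, then $w=u+c(u)$ solves \eqref{P}.
\end{proposition}

\begin{proof}
Adding constants does not change $\J$, so there is a minimizing sequence with zero mean. It is bounded in $H$ by \eqref{coercive}. Being a supremum of weakly lower semicontinuous functionals, $\J$ is weakly lower semicontinuous, so any weak limit point is a minimizer.

On $U$ we have $\J(v)=\I(v+c(v))$, and $\I'(w)[1]=0$ by the definition of $c(u)$. The chain rule gives $\I'(w)[\phi]=\J'(u)[\phi]=0$ for all $\phi\in H$. If $H=H_k$, then by symmetry $\I'(w)[\phi]$ is unchanged when $\phi\in H^1(\S)$ is replaced by $\frac1k\sum_{j=1}^k\phi\circ\rho_k^j\in H_k$. In both cases $\I'(w)=0$ on all of $H^1(\S)$.
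\end{proof}

\begin{remark}\label{same}
The constant $c(u)$ is the one for which $u+c(u)$ satisfies \eqref{gb}. Computing it shows that, on functions in $U$ with zero mean, $\J$ is the mean field functional of \cite{bls} plus a constant. A relation between the two functionals on the constraint \eqref{gb} was observed in \cite[Section 2.2]{brs}. For $\chi>0$ we never need the explicit expression.
\end{remark}

\section{The case $\chi(\S)>0$}

Recall that the spherical harmonics of degree $l$ on $\mathbb S^2$ have eigenvalue $l(l+1)$ and parity $(-1)^l$. An orthonormal basis of them satisfies $\sum_mY_{lm}^2\equiv\frac{2l+1}{4\pi}$ (see \cite[Chapter IV]{stein}). By the Cauchy--Schwarz inequality, every spherical harmonic $Y$ of degree $l$ therefore satisfies
\begin{equation}\label{addition}
\max_{\mathbb S^2}Y^2\le\frac{2l+1}{4\pi}\|Y\|^2.
\end{equation}

\begin{lemma}\label{even}
Let $A>0$, and let $v\in H^1(\mathbb S^2)$ satisfy $v(-x)=v(x)$, $\int_{\mathbb S^2}v=0$ and $\|\nabla v\|\le A$. Then
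$$\int_{\mathbb S^2}e^v\le4\pi\exp\Big(\frac{A^2}{32\pi}+2A\Big).$$
\end{lemma}

\begin{proof}
The expansion of $v$ in spherical harmonics is $v=v_2+v_4+\cdots$, with $\sum_ll(l+1)\|v_l\|^2\le A^2$. For odd $N\ge1$ put $p_N=v_2+v_4+\dots+v_{N-1}$, so that $p_1=0$. Since $\frac{2l+1}{l(l+1)}=\frac1l+\frac1{l+1}$, inequality \eqref{addition} and Cauchy--Schwarz give
$$p_N^2\le\frac{A^2}{4\pi}\sum_{\substack{2\le l<N\\ l\text{ even}}}\Big(\frac1l+\frac1{l+1}\Big)=\frac{A^2}{4\pi}\sum_{j=2}^N\frac1j\le\frac{A^2}{4\pi}\log N.$$
The remaining terms have degree at least $N+1$, so
$$\|v-p_N\|^2\le\frac{A^2}{(N+1)(N+2)}\le\frac{2A^2}{(N+2)^2}.$$
Given $s\ge0$, choose the odd $N$ with $N\le e^{4\pi s^2}<N+2$. Then $p_N\le As$ everywhere, and Chebyshev's inequality yields
$$|\{v>A(s+1)\}|\le|\{v-p_N>A\}|\le2e^{-8\pi s^2}.$$
Splitting the integral below at $\tau=A$, we obtain
\begin{align*}
\int_{\mathbb S^2}e^v=\int_\R e^\tau|\{v>\tau\}|\,d\tau&\le4\pi e^A+2Ae^A\int_\R e^{As-8\pi s^2}ds\\
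&=e^A\Big(4\pi+\frac A{\sqrt2}\,e^{\frac{A^2}{32\pi}}\Big).
\end{align*}
The claim follows because $4\pi+A\le4\pi e^A$.
\end{proof}

\begin{proposition}\label{mt}
On the half-sphere, every $u\in H_k$ with $k\ge2$ satisfies
$$\log\Big(\frac1{2\pi}\int_\S e^u\Big)\le\overline u+\frac1{16\pi}\|\nabla u\|^2+3\|\nabla u\|.$$
\end{proposition}

\begin{proof}
Smooth functions are dense in $H_k$, as one sees by averaging over the rotations. So we may assume that $u$ is smooth, non-constant, and has $\overline u=0$. Use latitude $\varphi$ and longitude $\theta$, in which the area element is $\cos\varphi\,d\varphi\,d\theta$. To a $k$-symmetric function $f$ on $\S$ we associate the function
$$f^*(\varphi,\theta)=f\big(|\varphi|,\tfrac2k\theta\big)\qquad\text{on }\mathbb S^2.$$
It is even in $\varphi$ and $\pi$-periodic in $\theta$, so $f^*(-x)=f^*(x)$. The mean over each parallel is preserved, so $\int_{\mathbb S^2}f^*=2\int_\S f$.

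The function $v=u^*$ is continuous. Away from the poles and the equator, since $k\ge2$,
$$|\nabla v|^2=\Big(u_\varphi^2+\frac4{k^2}\,\frac{u_\theta^2}{\cos^2\varphi}\Big)^*\le\big(|\nabla u|^2\big)^*.$$
Thus $v$ is Lipschitz and even, with $\int_{\mathbb S^2}v=0$, $\int_{\mathbb S^2}e^v=2\int_\S e^u$ and $\|\nabla v\|^2\le2\|\nabla u\|^2$. Apply Lemma \ref{even} with $A=\sqrt2\|\nabla u\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Here $\alpha>0$ everywhere, so $U=H_k$. By Proposition \ref{min}, only \eqref{coercive} has to be checked. Both of its sides are unchanged by adding a constant to $u$, so assume $\int_\S e^u=1$. Then $\alpha(u)\le\max K$, and \eqref{div} with $X=Z$ and Cauchy--Schwarz give
$$\beta(u)\le\max|h|\,\Big(\|\dive Z\|+\frac12\|\nabla u\|\Big).$$
Moreover $4\pi\overline u\ge-\frac14\|\nabla u\|^2-C(1+\|\nabla u\|)$ by Proposition \ref{mt}. Therefore
\begin{align*}
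\J(u)\ge\I(u)&=\frac12\|\nabla u\|^2+4\pi\overline u-2\alpha(u)-4\beta(u)\\
&\ge\frac14\|\nabla u\|^2-C(1+\|\nabla u\|).\qedhere
\end{align*}
\end{proof}

\section{Trace inequality and the case $\chi(\S)\le0$}

The first two cases of Theorem \ref{zero} follow from Section 2 alone.

\begin{proof}[Proof of Theorem \ref{zero}, cases (1) and (2)]
Since $\chi=0$,
\begin{equation}\label{J0}
\J(u)=\frac12\|\nabla u\|^2+\sup_{t>0}\big(-2\alpha(u)t^2-4\beta(u)t\big).
\end{equation}
Letting $t\to0$ gives $\J(u)\ge\frac12\|\nabla u\|^2$, so \eqref{coercive} holds. By Proposition \ref{min}, it remains to show that $U\ne\emptyset$ and that a minimizer $u$ lies in $U$.

(1) Here $\beta<0$ everywhere. Take a smooth $\psi\ge0$, $\psi\not\equiv0$, supported in $\{K>0\}$. For large $\lambda$ we have $\alpha(\lambda\psi)\ge\int_\S K+\lambda\int_\S K\psi>0$, so $U\ne\emptyset$. If $\alpha(u)\le0$, then \eqref{J0} gives $\J(u)=+\infty$, which is impossible for a minimizer.

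(2) Here $\alpha>0$ everywhere and $0\in U$. Formula \eqref{J0} becomes
$$\J(v)=\frac12\|\nabla v\|^2+\frac{2(\beta(v)_-)^2}{\alpha(v)}.$$
The last term is $C^1$, and its derivative vanishes wherever $\beta\ge0$. If $\beta(u)\ge0$, we get $0=\J'(u)[u]=\|\nabla u\|^2$, so $u$ is constant. But then $\beta(u)=e^{u/2}\int_{\de\S}h<0$, a contradiction.
\end{proof}

When $K\le0$ we minimize $\I$ itself, using a version of \cite[Lemma 3.2]{lsmr} which allows $K$ to vanish.

\begin{proposition}\label{trace}
If $K\le0$ and \eqref{D} holds, there are $\gamma\in(0,1)$ and $C$ such that
$$4\int_{\de\S}he^{u/2}\le\frac\gamma2\|\nabla u\|^2+(1+\gamma)\int_\S|K|e^u+C\qquad\text{for all }u\in H^1(\S).$$
\end{proposition}

\begin{proof}
Let $S$ be the closure of $\{h>0\}$. On this compact set \eqref{D} gives $K<0$ and $h\le\gamma\sqrt{|K|}$ for some $\gamma\in(0,1)$. Take a smooth $\eta:\S\to[0,1]$ which equals $1$ on $S$ and has compact support in $\{K<0\}$. The field $X=\gamma\eta\sqrt{|K|}\,Z$ is smooth and satisfies
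$$X\cdot\nu\ge h\ \text{ on }\de\S,\qquad|X|\le\gamma\sqrt{|K|}\ \text{ and }\ |\dive X|\le C\sqrt{|K|}\ \text{ in }\S.$$
Put $f=\sqrt{|K|}\,e^{u/2}$. By \eqref{div}, $4\beta(u)\le\int_\S(2\gamma f|\nabla u|+Cf)$. We conclude with $2f|\nabla u|\le\frac12|\nabla u|^2+2f^2$ and $Cf\le(1-\gamma)f^2+C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg} and of Theorem \ref{zero}, case (3)]
Since $\I$ is weakly lower semicontinuous, it suffices to find a bounded minimizing sequence. By Proposition \ref{trace},
$$\I(u)\ge(1-\gamma)\Big(\frac12\|\nabla u\|^2+\int_\S|K|e^u\Big)+4\pi\chi\overline u-C.$$
Pointwise, $(\overline u_+)^2\le2(u_+)^2+2(u-\overline u)^2\le4e^u+2(u-\overline u)^2$. Multiplying by $|K|$, integrating and using Poincar\'e's inequality, we get
$$(\overline u_+)^2\int_\S|K|\le4\int_\S|K|e^u+C\|\nabla u\|^2.$$
As $K\not\equiv0$, there is $\delta>0$ such that
\begin{equation}\label{lower}
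\I(u)\ge\delta\big(\|\nabla u\|^2+(\overline u_+)^2\big)+4\pi\chi\overline u-C.
\end{equation}
If $\chi<0$, the right-hand side tends to $+\infty$ as $\|\nabla u\|+|\overline u|\to\infty$. This proves Theorem \ref{neg}.

Let $\chi=0$ and $\int_{\de\S}h>0$. For very negative constants $c$ we have
$$\I(c)=2e^c\int_\S|K|-4e^{c/2}\int_{\de\S}h<0,$$
so $\inf\I<0$. Along a minimizing sequence $u_n$, inequality \eqref{lower} bounds $\|\nabla u_n\|$ and $\overline u_n$ from above. In particular $u_n-\overline u_n$ is bounded in $H^1(\S)$. If $\overline u_n\to-\infty$ along a subsequence, then
$$\I(u_n)\ge-4\beta(u_n)=-4e^{\overline u_n/2}\beta(u_n-\overline u_n)\to0,$$
which contradicts $\inf\I<0$. Hence $u_n$ is bounded in $H^1(\S)$.
\end{proof}

\end{document}
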